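\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title[A short proof of Nawata's classification theorem]{A short proof of the classification of
aperiodic automorphisms of the Razak--Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nawata's theorem that Connes' invariants classify the aperiodic
automorphisms of the Razak--Jacelon algebra $\W$ up to outer conjugacy. Weak stability is obtained
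from an explicit product of rotations in the central sequence algebra, and no equivariant
absorption theorem is needed. The same proof classifies all aperiodic automorphisms of any UHF
algebra.
\end{abstract}
\maketitle

\section{Introduction}

The Razak--Jacelon algebra $\W$ \cite{J, Raz} is a simple separable nuclear stably projectionless
C$^*$-algebra with trivial $K$-theory, exactly one tracial state, and no unbounded traces. Its weak
closure in the tracial representation is the injective II$_1$ factor $R$, and each automorphism
$\alpha$ of $\W$ has an extension $\tilde{\alpha}$ to $R$. By the work of Connes \cite{C1, C2}, the
outer period $N(\tilde{\alpha})$ and the obstruction $\Lambda(\tilde{\alpha})$ determine
$\tilde{\alpha}$ up to outer conjugacy.

For stably finite C$^*$-algebras, most classification results concern the case
$N(\tilde{\alpha})=\infty$, in which some form of the Rohlin property is available. This case was
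settled by Kishimoto \cite{K2} for UHF algebras, by Sato \cite{Sa1} for the Jiang--Su algebra
$\mathcal{Z}$, and by Nawata \cite{Na1} for $\W$. Gardella's recent theorem \cite{Ga} on group
actions also assumes strong outerness. However, an aperiodic automorphism can have
$N(\tilde{\alpha})<\infty$. In \cite{Na2}, Nawata treated all aperiodic automorphisms of $\W$. Our
purpose is to give a simpler proof of his theorem.

\begin{mainthm}[Nawata; Theorem \ref{thm:main} and Proposition \ref{pro:range}]
(1) Two aperiodic automorphisms $\alpha$ and $\beta$ of $\W$ are outer conjugate precisely when
$(N(\tilde{\alpha}), \Lambda(\tilde{\alpha}))=(N(\tilde{\beta}), \Lambda(\tilde{\beta}))$. \ \\
(2) The pair $(\infty, 1)$ and all pairs $(N, \lambda)\in\mathbb{N}\times\mathbb{T}$ with
$\lambda^N=1$ occur as invariants of aperiodic automorphisms of $\W$.
\end{mainthm}

With a few additional lines, the proof also gives the next result. For UHF algebras $B$ of
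infinite type, it was known for automorphisms of the form $\alpha\otimes\id_B$
\cite[Theorem C]{Na2}, and was left open for the others in \cite[Remark 5.7(2)]{Na2}.

\begin{mainthm2}[Theorem \ref{thm:main}]
Part (1) of Theorem A holds with any UHF algebra in place of $\W$.
\end{mainthm2}

We keep the central idea of \cite{Na2}, which is weak stability: unitaries in the central sequence
algebra $F(\W)$ that are tracially equal to $1$ should be coboundaries. In \cite{Na2}, this is first
proved for UHF-absorbing automorphisms, because the argument uses invariant projections. Removing
that assumption takes absorption theorems for the universal UHF algebra and for $\W$, a homotopy
theorem for $F(\W)^{\alpha}$, equivariant $\mathcal{Z}$-stability, and a gluing argument over a
dimension drop algebra. The classification is then deduced by tensoring with auxiliary
automorphisms.

Three observations make these steps unnecessary. First, a matrix trick shows that the unitary group
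of the trace kernel is connected (Lemma \ref{lem:path}). Second, a product of rotations turns a
path in this group into a coboundary (Theorem \ref{thm:stability}). No projection is involved in
this step, so it applies to every aperiodic automorphism at once. Third, once a unitary implementing
$\tilde{\alpha}^{N(\tilde{\alpha})}$ is recorded along with $\alpha$, two automorphisms with the
same invariants can be compared directly, and the intertwining reduces to an elementary lemma on
Polish groups.

The facts about $\W$ that we quote are the basic consequences of Razak's classification and a
non-equivariant homotopy theorem from \cite{Na1}. The dynamical results that we quote are
Kishimoto's lemma on outer automorphisms, and Connes' stability theorem and model automorphisms.

Section \ref{sec:pre} contains the background, including a proof of the known lemma on small Rohlin
towers. Weak stability is proved in Section \ref{sec:weak}, and Theorems A and B in Section
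\ref{sec:classification}.

\section{Preliminaries}\label{sec:pre}

\subsection{Automorphisms and their invariants}

From now on, $A$ stands for either $\W$ or an infinite-dimensional UHF algebra, and $\tau$ for its
tracial state. We write $M(A)$ for the multiplier algebra, $A^{\sim}=A+\mathbb{C}1\subset M(A)$, and
$\U(\cdot)$ for unitary groups. We regard $M(A)$ as a subalgebra of $R=\pi_{\tau}(A)''$ and put
$\|x\|_2=\tau(x^*x)^{1/2}$. The group $\Aut(A)$ carries the point-norm topology.

The following facts are classical for UHF algebras. For $\W$, see \cite{J, Raz} and
\cite[Section 2.4]{Na1}. The inner automorphisms $\Ad(w)$, $w\in\U(M(A))$, are dense in $\Aut(A)$.
The algebra $A$ has strict comparison: if $a,b\in A_{+}$ and $d_{\tau}(a)<d_{\tau}(b)$, where
$d_{\tau}(a)=\lim_n\tau(a^{1/n})$, then $a$ is a limit of elements $y^*by$ with $y\in A$. Also,
$\W\otimes B\cong\W$ for every UHF algebra $B$.

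An automorphism $\alpha$ is \textit{aperiodic} if none of its non-zero powers is inner. Its
\textit{outer conjugates} are the automorphisms $\Ad(w)\circ\theta\circ\alpha\circ\theta^{-1}$ with
$w\in\U(M(A))$ and $\theta\in\Aut(A)$. Let $N(\tilde{\alpha})$ be the least $n\geq 1$ for which
$\tilde{\alpha}^n$ is inner on $R$. If $\tilde{\alpha}^{N(\tilde{\alpha})}=\Ad(U)$, then the scalar
$\Lambda(\tilde{\alpha})$ is defined by $\tilde{\alpha}(U)=\Lambda(\tilde{\alpha})U$. If there is no
such $n$, then $(N(\tilde{\alpha}), \Lambda(\tilde{\alpha})):=(\infty, 1)$. This pair depends only
on the outer conjugacy class of $\tilde{\alpha}$.

In order to treat the two cases together, let $p:=N(\tilde{\alpha})$ if this number is finite and
$p:=0$ otherwise, and write
$$
P_{\alpha}(w):=w\alpha(w)\cdots\alpha^{p-1}(w)
$$
for a unitary $w$ in any algebra on which $\alpha$ or $\tilde{\alpha}$ acts. For $p=0$, this is the
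empty product $1$.

\subsection{Central sequence C$^*$-algebras}

Let $\omega$ be a free ultrafilter on $\mathbb{N}$. We write $A^{\omega}\subset M(A)^{\omega}$ for
the norm ultrapowers, $R^{\omega}$ for the tracial ultrapower, and $R_{\omega}=R^{\omega}\cap R'$.
Kirchberg's central sequence algebra \cite{Kir} is
$$
F(A):=(M(A)^{\omega}\cap A')/\{x\in M(A)^{\omega}\; |\; xA=Ax=0\}.
$$
The quotient map is still surjective on $A^{\omega}\cap A'$. The inclusion $M(A)\subset R$ induces
an equivariant homomorphism $\varrho\colon F(A)\to R_{\omega}$, which is surjective (see
\cite[Theorem 3.3]{KR} and \cite[Section 2.2]{Na1}). Put
$$
J:=\ker(\varrho)\quad\text{and}\quad \U(1+J):=\{u\in\U(F(A))\; |\; \varrho(u)=1\}.
$$

By the \textit{diagonal argument} we mean the following standard consequence of Kirchberg's
$\varepsilon$-test \cite[Lemma 3.1]{KR}. Consider countably many conditions of the form
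$\|q\|\leq c$ or $\|q\|_2\leq c$. Here each $q$ is a $*$-polynomial in given elements of $F(A)$, in
countably many unknowns, and in the images of the unknowns under powers of $\alpha$. If every finite
set of conditions can be met with arbitrarily small error by elements of norm at most $2$, then all
of them can be met exactly. The same holds in $A^{\omega}$.

\begin{thm}[{Nawata \cite[Theorem 5.7]{Na1}}]\label{thm:homotopy}
Each unitary in $F(\W)$ is joined to $1$ by a $2\pi$-Lipschitz path $[0,1]\to\U(F(\W))$.
\end{thm}

Products of exponentials lift along surjections. Hence each unitary in $R_{\omega}$ or in $F(A)$ is
represented by a central sequence in $\U(M(A))$. (For $F(A)$ with $A$ unital, this is automatic.)

\begin{thm}[Connes]\label{thm:connes}
Let $\alpha\in\Aut(A)$. If $Z\in\U(R_{\omega})$ and $P_{\alpha}(Z)=1$, then
$Z=V\tilde{\alpha}(V^*)$ for some $V\in\U(R_{\omega})$.
\end{thm}

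Indeed, outer automorphisms of $R$ are outer on $R_{\omega}$ \cite[Theorem 3.2]{C2}, so this is
\cite[Theorem 2.1.3]{C1} for $p=0$ and \cite[Corollary 2.6]{C2} for $p>0$.

\subsection{Small Rohlin towers}

The next lemma is known: it follows from \cite[Lemma 3.1]{Sz2}, which is extracted from \cite{Sz1}
(compare \cite[Lemma 2.3]{Na2}). For completeness we prove it, by the method of Matui and Sato
\cite{MS} (see also \cite{KR, Sa2}).

\begin{lem}\label{lem:tower}
Let $\alpha\in\Aut(A)$ be aperiodic, and let $S\subset J$ be finite. Then there exist a positive
contraction $e\in J$ and an element $r\in F(A)$ such that $ex=xe=x$ for $x\in S$ and
$$
\alpha(e)=e,\quad er=0,\quad r^*r=e,\quad\text{and}\quad r^*\alpha^k(r)=0\quad (k\neq 0).
$$
\end{lem}
\begin{proof}
Fix $n$, and let $h$ run through an approximate unit of $J$. The averages
$\frac{1}{n}\sum_{k=1}^{n}\alpha^k(h)$ again form an approximate unit of $J$, and $\alpha$ moves
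them by at most $2/n$. Hence $e$ exists by the diagonal argument. Lift it to a positive contraction
$e=(e_n)_n$ in $A^{\omega}\cap A'$. After replacing $e_n$ by $(e_n-\tau(e_n)^{1/2})_{+}$, we have
$\lim_{n\to\omega}d_{\tau}(e_n)=0$.

Let $E\subset A^{\sim}$ be a finite set containing $1$, let $K\in\mathbb{N}$, and let
$0<\varepsilon<1$. Fix a pure state $\varphi$ of $A$.

Step 1. There are $c_1,\ldots,c_l\in A^{\sim}$ and $d_1,\ldots,d_l\in A$ such that
$$
\Bigl\|\sum_{i,j}\varphi(d_i^*ad_j)c_i^*c_j-a\Bigr\|<\varepsilon\quad (a\in E). \eqno{(2.3.1)}
$$
Indeed, by nuclearity the identity of $A^{\sim}$ approximately factors through matrix algebras.
Taking a square root of the Choi matrix of the second map, we can write such a factorization as
$a\mapsto\sum_{i,j}\psi(a)_{ij}c_i^*c_j$, where $\psi\colon A^{\sim}\to M_l(\mathbb{C})$ is unital
and completely positive. The representation $\pi_{\varphi}$ of $A^{\sim}$ is faithful and its range
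contains no non-zero compact operator. Thus $\psi$ is a pointwise limit of compressions of
$\pi_{\varphi}$ by the matrix form of Glimm's lemma \cite[Section 1.7]{BO}, and so of maps
$a\mapsto(\varphi(d_i^*ad_j))_{i,j}$.

Step 2. For any $\eta>0$ there is a non-zero positive contraction $b\in A$ such that
$$
\|y(d_i^*ad_j-\varphi(d_i^*ad_j))y\|<\eta\quad\text{and}\quad
\|yd_i^*\alpha^k(d_j)\alpha^k(y)\|<\eta \eqno{(2.3.2)}
$$
for all positive contractions $y\in\overline{bAb}$, all $i,j$, all $a\in E$, and $0<|k|\leq K$. By
excision of pure states \cite[Proposition 2.2]{AAP}, some positive $y$ of norm one satisfies all
inequalities of the first kind. Kishimoto's lemma \cite[Lemma 1.1]{K1} says that, for an outer
automorphism $\beta$ of $A$ and $g\in A$, every non-zero hereditary subalgebra contains positive
elements $y$ of norm one with $\|yg\beta(y)\|$ arbitrarily small. In either case, after a small
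perturbation by functional calculus, $y$ acts as a unit on a non-zero hereditary subalgebra of
$\overline{yAy}$, and all positive contractions in that subalgebra inherit the inequalities
satisfied by $y$. So we can impose the inequalities of the second kind one after another.

Step 3. There is $x\in\overline{bA^{\omega}}$ with $x^*x=e$ and $ex=0$. Put $f_n:=b(1-e_n)^nb$,
$f:=(f_n)_n$, and $\delta:=\tau(b^2)/2>0$. Since $e$ commutes with $b$ and
$\|e_n(1-e_n)^n\|\leq 1/n$, we have $ef=0$. For $\omega$-almost all $n$,
$$
d_{\tau}((f_n-\delta)_{+})\geq\tau(f_n)-\delta\geq\delta-d_{\tau}(e_n)>d_{\tau}(e_n).
$$
For these $n$, strict comparison gives $x_n\in(f_n-\delta)_{+}^{1/2}A$ with
$\|x_n^*x_n-e_n\|<1/n$. Then $x:=(x_n)_n$ satisfies $x^*x=e$ and $\min(f/\delta,1)x=x$. Hence
$x\in\overline{fA^{\omega}}\subset\overline{bA^{\omega}}$ and $ex=0$.

Step 4. Put $r_0:=\sum_i d_ixc_i$, so that $er_0=0$. Since $b^{1/n}x\to x$, (2.3.2) gives
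$$
\|x^*d_i^*ad_jx-\varphi(d_i^*ad_j)e\|\leq\eta\quad\text{and}\quad
\|x^*d_i^*\alpha^k(d_jx)\|\leq\eta.
$$
If $\eta$ is small enough, these estimates and (2.3.1) show that $\|r_0^*ar_0-ea\|<2\varepsilon$
for $a\in E$ and $\|r_0^*\alpha^k(r_0)\|<\varepsilon$ for $0<|k|\leq K$. The diagonal argument now
gives $r\in A^{\omega}$ with $er=0$, $r^*\alpha^k(r)=0$ for $k\neq 0$, and $r^*ar=ea$ for all
$a\in A^{\sim}$. The last relation yields $r^*r=e$ and $(ar-ra)^*(ar-ra)=0$. Thus $r$ commutes with
$A$, and we take its class in $F(A)$.
\end{proof}

\section{Weak stability}\label{sec:weak}

In the terminology of \cite[Definition 3.1]{Na2}, $\alpha$ is \textit{weakly stable} if each element
of $\U(1+J)$ is a scalar multiple of a coboundary $v\alpha(v^*)$ with $v\in\U(F(A))$. In this section
we prove this, without the scalar, for every aperiodic $\alpha$.

We begin with a non-equivariant lemma. Its proof uses the commutator trick from Whitehead's lemma
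to confine a homotopy to a corner of small trace.

\begin{lem}\label{lem:path}
The group $\U(1+J)$ is path connected.
\end{lem}
\begin{proof}
Let $u\in\U(1+J)$, and suppose first that $A=\W$. Fix $n\geq 2$. By Theorem \ref{thm:homotopy},
there is a $2\pi$-Lipschitz path $z$ from $1$ to $u^n$ in $\U(F(\W))$. Since
$\W\cong\W\otimes M_{n^{\infty}}$, sufficiently distant tensor factors give a unital copy of
$M_n(\mathbb{C})$ in $F(\W)$ which commutes with $u$ and all $z(t)$. In the resulting matrix
notation, put $d:=\diag(1,u,\ldots,u^{n-1})$. A cyclic permutation matrix $s$ satisfies
$$
dsd^*s^*=\diag(u^{1-n},u,\ldots,u).
$$
Write $s=\exp(ih)$ with $h=h^*$ and $\|h\|\leq\pi$. Then
$$
y_n(t):=d\exp(ith)d^*\exp(-ith)\,\diag(z(t),1,\ldots,1)
$$
is a $4\pi$-Lipschitz path of unitaries from $1$ to $u$. Since $\varrho(d)=1$, we have
$\|\varrho(y_n(t))-1\|_2\leq 2/\sqrt{n}$. As $n$ is arbitrary, the diagonal argument, applied to the
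values at rational $t$, gives a $4\pi$-Lipschitz path from $1$ to $u$ in $\U(1+J)$.

If $A=\bigotimes_k M_{m_k}(\mathbb{C})$, represent $u$ by unitaries $u_n$ in finite tensor products
of the factors with $k\geq l_n$, where $\lim_{n\to\omega}l_n=\infty$. Write $u_n=\exp(ih_n)$ with
$h_n=h_n^*\in C^*(u_n)$ and $\|h_n\|\leq\pi$. Then $(h_n)_n$ is central and
$\|h_n\|_2\leq\frac{\pi}{2}\|u_n-1\|_2$. Hence $u=\exp(ih)$ with $h=h^*\in J$.
\end{proof}

The following theorem is the main step. For $\W$ it is \cite[Theorem 5.3]{Na2}. The twisted
averages in the proof, and the idea of placing the steps of a path in orthogonal positions, come
from \cite[Lemma 4.6]{Na2}, which is a form of Berg's technique \cite{Be}. That lemma takes place in
a matrix algebra over an invariant corner. We use rotations instead, and these need only the
positive element $e$.

\begin{thm}\label{thm:stability}
Let $\alpha\in\Aut(A)$ be aperiodic. For each $u\in\U(1+J)$ there is $v\in\U(F(A))$ with
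$u=v\alpha(v^*)$.
\end{thm}
\begin{proof}
Let $\varepsilon>0$. In view of the diagonal argument, we only need a unitary $v$ with
$\|u-v\alpha(v^*)\|<\varepsilon$. By Lemma \ref{lem:path}, there are $u_1,\ldots,u_{m+1}\in\U(1+J)$
with $u_1=u$, $u_{m+1}=1$, and $\|u_j-u_{j+1}\|<\varepsilon$. Take $e$ and $r$ from Lemma
\ref{lem:tower} for $S=\{u_1-1,\ldots,u_m-1\}$. We claim that there are $s_1,\ldots,s_m\in F(A)$
such that
$$
es_j=0,\quad s_i^*s_j=\delta_{ij}e,\quad\text{and}\quad\alpha(s_j)=s_ju_j. \eqno{(3.2.1)}
$$
Since $\alpha(e)=e$, the elements $r_k:=\alpha^k(r)$ satisfy $er_k=0$ and $r_k^*r_l=\delta_{kl}e$.
Put $T_j(x):=\alpha(x)u_j^*$. Then $T_j^k(r_l)$ is $r_{l+k}$ multiplied on the right by a unitary
commuting with $e$. Hence, for any $L\in\mathbb{N}$, the elements
$$
s_j:=\frac{1}{\sqrt{L}}\sum_{k=0}^{L-1}T_j^k(r_{jL})
$$
satisfy the first two relations in (3.2.1), and $\|T_j(s_j)-s_j\|\leq 2/\sqrt{L}$ by telescoping.
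The claim follows from the diagonal argument.

With $s_1,\ldots,s_m$ as in (3.2.1), define unitaries
$$
v_j:=\exp\Bigl(\frac{\pi}{2}(s_j-s_j^*)\Bigr),\quad w_j:=v_1v_2\cdots v_j,\quad\text{and}\quad
v:=w_m.
$$
We have $(u_j^*-1)s_j=(u_j^*-1)es_j=0$. Therefore $\alpha(s_j)=u_j^*s_ju_j$, and so
$$
\alpha(v_j)=u_j^*v_ju_j. \eqno{(3.2.2)}
$$
Next, $s_is_j=0$ for all $i,j$, because $(s_is_j)^*s_is_j=s_j^*es_j=0$. Thus $(s_i-s_i^*)s_j=0$ and
$v_is_j=s_j$ for $i\neq j$. If $ex=x$, then left multiplication by $s_j-s_j^*$ sends $x$ to $s_jx$
and $s_jx$ to $-x$, so that $v_jx=\cos(\pi/2)x+\sin(\pi/2)s_jx=s_jx$. Consequently,
$$
w_jx=s_jx\quad\text{whenever } ex=x. \eqno{(3.2.3)}
$$
Put $c_j:=u_ju_{j+1}^*$. Then $\|c_j-1\|<\varepsilon$, and (3.2.3) applies to both $c_j-1$ and its
adjoint. Hence $w_jc_jw_j^*=1+s_j(c_j-1)s_j^*$. By (3.2.2) and (3.2.1),
\begin{align*}
u\alpha(v)v^*&=v_1c_1v_2c_2\cdots v_mc_mv^* \\
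&=(w_1c_1w_1^*)(w_2c_2w_2^*)\cdots(w_mc_mw_m^*)
=1+\sum_{j=1}^{m}s_j(c_j-1)s_j^*.
\end{align*}
The row $(s_1,\ldots,s_m)$ is a contraction, so the last sum has norm at most $\max_j\|c_j-1\|$.
Therefore $\|u-v\alpha(v^*)\|<\varepsilon$.
\end{proof}

As in \cite[Proposition 3.3]{Na2}, this can be combined with Connes' theorem.

\begin{cor}\label{cor:vanishing}
Let $\alpha\in\Aut(A)$ be aperiodic. If $u\in\U(F(A))$ and $\varrho(P_{\alpha}(u))=1$, then
$u=v\alpha(v^*)$ for some $v\in\U(F(A))$.
\end{cor}
\begin{proof}
Write $\varrho(u)=V\tilde{\alpha}(V^*)$ by Theorem \ref{thm:connes}, and lift $V$ to
$w\in\U(F(A))$. Then $w^*u\alpha(w)$ lies in $\U(1+J)$, so it equals $z\alpha(z^*)$ for a unitary
$z$ by Theorem \ref{thm:stability}. Take $v:=wz$.
\end{proof}

\section{Classification}\label{sec:classification}

In this section we prove Theorems A and B. The following lemma takes the place of the
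Evans--Kishimoto intertwining \cite{EK}. It is a standard back-and-forth argument, closely related
to Effros' theorem \cite{Ef} and to Rosendal's criterion for comeager orbits (see
\cite[Chapter 1]{Me}).

\begin{lem}\label{lem:polish}
Let a Polish group $G$ act continuously on a metric space $X$. Assume that all orbits are dense, and
that $\overline{Ox}$ is a neighborhood of $x$ for every $x\in X$ and every neighborhood $O$ of
$1\in G$. Then the action is transitive.
\end{lem}
\begin{proof}
Let $x,y\in X$. Let $B_n(g)$ be the open ball of radius $2^{-n}$ about $g$ for a complete compatible
metric on $G$. Since $B_n(g)g^{-1}$ is a neighborhood of $1$, the set $\overline{B_n(g)x}$ is a
neighborhood of $gx$, and likewise for $y$. Put $g_0:=1$, and use density to choose $h_0$ with
$h_0y\in\overline{B_0(g_0)x}$.

Suppose that $h_ny\in\overline{B_n(g_n)x}$. Then the neighborhood $\overline{B_n(h_n)y}$ of $h_ny$
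contains a point $g_{n+1}x$ with $g_{n+1}\in B_n(g_n)$. In turn, the neighborhood
$\overline{B_{n+1}(g_{n+1})x}$ of $g_{n+1}x$ contains a point $h_{n+1}y$ with
$h_{n+1}\in B_n(h_n)$, and we can take this point within $2^{-n}$ of $g_{n+1}x$. The resulting
Cauchy sequences have limits $g$ and $h$, and $gx=hy$.
\end{proof}

Fix a value $(N,\lambda)$ of the invariant, and let $p=N$ or $p=0$ as before. Let $X$ be the set of
pairs $(\alpha,U)\in\Aut(A)\times\U(R)$ such that $\alpha$ is aperiodic,
$$
N(\tilde{\alpha})=N,\quad\tilde{\alpha}^p=\Ad(U),\quad\text{and}\quad\tilde{\alpha}(U)=\lambda U,
$$
where we require $U=1$ if $p=0$. With the $2$-norm on $\U(R)$, the space $X$ is metrizable. Give
$\U(M(A))$ the strict topology. Then $G:=\U(M(A))\rtimes\Aut(A)$ is a Polish group. For
$w\in\U(M(A))$ and $\theta\in\Aut(A)$, put
$$
w\cdot(\alpha,U):=(\Ad(w)\circ\alpha,\,P_{\alpha}(w)U),\qquad
\theta\cdot(\alpha,U):=(\theta\circ\alpha\circ\theta^{-1},\,\tilde{\theta}(U)).
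$$
For $\beta=\Ad(w)\circ\alpha$ we have $\tilde{\beta}^p=\Ad(P_{\alpha}(w)U)$,
$$
\tilde{\beta}(P_{\alpha}(w)U)=\lambda P_{\alpha}(w)\alpha^p(w)Uw^*=\lambda P_{\alpha}(w)U,
$$
and $P_{\alpha}(w'w)=P_{\beta}(w')P_{\alpha}(w)$. Hence $(w,\theta)\cdot x:=w\cdot(\theta\cdot x)$
defines an action of $G$ on $X$. It is continuous because strict convergence of unitaries implies
convergence in the $2$-norm, each $\tilde{\theta}$ is a $2$-norm isometry, and $A$ is $2$-norm dense
in $R$. Since $P_{\alpha}(v\alpha(v^*))U=v\alpha^p(v^*)U=vUv^*$, we also have
$$
\Ad(v)\cdot(\alpha,U)=(v\alpha(v^*))\cdot(\alpha,U)\quad (v\in\U(M(A))). \eqno{(*)}
$$

We now verify the two assumptions of Lemma \ref{lem:polish}. The use of a $p$-th root in the first
part is adapted from \cite[Proposition 3.6]{Na2}.

\begin{pro}\label{pro:orbits}
Let $x=(\alpha,U)\in X$. \ \\
(1) The set $\U(M(A))\cdot x$ is dense in $X$. \ \\
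(2) For every neighborhood $O$ of $1\in G$, the set $\overline{Ox}$ is a neighborhood of $x$.
\end{pro}
\begin{proof}
(1) Let $(\beta,V)\in X$. Choose $u_n\in\U(M(A))$ with $\Ad(u_n)\circ\alpha\to\beta$, and write
$u_n\cdot x=(\alpha_n,U_n)$. The sequence $(\tilde{\alpha}_n)_n$ defines an automorphism $\sigma$ of
$R^{\omega}$ which restricts to $\tilde{\beta}$ on $R$. The unitary $U':=(U_n)_n\in R^{\omega}$
satisfies $\sigma^p=\Ad(U')$ and $\sigma(U')=\lambda U'$. Thus $U'$ and $V$ implement the same
automorphism of $R$, and $\sigma$ multiplies both by $\lambda$. It follows that $Z:=VU'^*$ belongs
to $R_{\omega}$ and is fixed by $\sigma$.

By Borel functional calculus, there is a unitary $Y\in R_{\omega}$ with $\sigma(Y)=Y$ and $Y^p=Z$.
(If $p=0$, then $Z=1$ and we take $Y=1$.) Represent $Y$ by a central sequence $(y_n)_n$ in
$\U(M(A))$. The first coordinates of $y_n\cdot(\alpha_n,U_n)$ converge to $\beta$ along $\omega$,
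and the second coordinates represent
$$
Y\sigma(Y)\cdots\sigma^{p-1}(Y)U'=ZU'=V.
$$
Hence $(y_nu_n)\cdot x\to(\beta,V)$ along $\omega$.

(2) Otherwise $x$ is in the closure of the open set $X\setminus\overline{Ox}$. By (1), there are
then $u_n\in\U(M(A))$ with $u_n\cdot x\notin Ox$ and $u_n\cdot x\to x$. This convergence shows that
$(u_n)_n$ defines a unitary $u\in F(A)$ with $\varrho(P_{\alpha}(u))=1$. By Corollary
\ref{cor:vanishing}, $u=v\alpha(v^*)$ for a unitary $v\in F(A)$. Represent $v$ by a central sequence
$(v_n)_n$ in $\U(M(A))$, and put $w_n:=u_n\alpha(v_n)v_n^*$. Along $\omega$, we have $w_n\to 1$
strictly and $\Ad(v_n)\to\id_A$. So $(w_n,\Ad(v_n))\in O$ for some $n$. But $(*)$ gives
$$
(w_n,\Ad(v_n))\cdot x=(w_nv_n\alpha(v_n^*))\cdot x=u_n\cdot x,
$$
which contradicts $u_n\cdot x\notin Ox$.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be $\W$ or a UHF algebra. For aperiodic $\alpha,\beta\in\Aut(A)$, the following are
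equivalent. \ \\
(i) $\alpha$ is outer conjugate to $\beta$. \ \\
(ii) $\tilde{\alpha}$ is outer conjugate to $\tilde{\beta}$. \ \\
(iii) $(N(\tilde{\alpha}),\Lambda(\tilde{\alpha}))=(N(\tilde{\beta}),\Lambda(\tilde{\beta}))$.
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. If (iii) holds, then the space
$X$ associated with the common invariant contains points $(\alpha,U)$ and $(\beta,V)$. By
Proposition \ref{pro:orbits} and Lemma \ref{lem:polish}, some $(w,\theta)\in G$ carries the first
point to the second. Hence $\beta=\Ad(w)\circ\theta\circ\alpha\circ\theta^{-1}$.
\end{proof}

It remains to realize the invariants. As in \cite[Proposition 4.11]{Na2}, we tensor Connes' model
with an aperiodic automorphism that becomes inner in the tracial representation. A product type
automorphism of $M_{2^{\infty}}$ suffices for this purpose.

\begin{pro}\label{pro:range}
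Let $(N,\lambda)$ be $(\infty,1)$ or an element of $\mathbb{N}\times\mathbb{T}$ with $\lambda^N=1$.
Then $(N(\tilde{\gamma}),\Lambda(\tilde{\gamma}))=(N,\lambda)$ for some aperiodic
$\gamma\in\Aut(\W)$.
\end{pro}
\begin{proof}
Fix $\zeta\in\mathbb{T}$ of infinite order. Given integers $k_n\geq 2$, put
$$
B:=\bigotimes_{n=1}^{\infty}M_{k_n}(\mathbb{C}),\quad
z_n:=\diag(\zeta,1,\ldots,1)\in M_{k_n}(\mathbb{C}),\quad\text{and}\quad
\delta:=\bigotimes_{n=1}^{\infty}\Ad(z_n).
$$
Let $\sigma$ be an automorphism of a UHF algebra $D$, and consider
$\gamma:=\id_{\W}\otimes\sigma\otimes\delta$ on $\W\otimes D\otimes B\cong\W$. The matrix units
$e_{12}\in M_{k_n}(\mathbb{C})$ define a non-zero element $x\in F(\W)$ with $\gamma(x)=\zeta x$.
Inner automorphisms act trivially on $F(\W)$, so $\gamma$ is aperiodic.

If $N=\infty$, take $k_n=2$ and $\sigma=\id_D$. Then $\varrho(x)\neq 0$. Inner automorphisms of $R$
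act trivially on $R_{\omega}$, so $N(\tilde{\gamma})=\infty$.

If $N<\infty$, take $k_n=2^n$. Then $\sum_n\|z_n-1\|_2<\infty$, so the unitaries
$z_1\otimes\cdots\otimes z_n$ converge in the $2$-norm to a unitary implementing $\tilde{\delta}$.
Hence $\tilde{\gamma}$ is an inner perturbation of $\id\otimes\tilde{\sigma}\otimes\id$ and has the
same invariants as $\tilde{\sigma}$. For $N=1$, take $\sigma=\id_D$. For $N\geq 2$, Connes
\cite[Proposition 1.6]{C2} constructed an automorphism of the tracial weak closure of
$D=M_{N^{\infty}}$ with invariants $(N,\lambda)$, and it restricts to an automorphism of $D$ (see
also \cite[Remark 2.4]{EG}). Take this restriction as $\sigma$.
\end{proof}

\end{document}
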